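# A short proof of positive-proportion nonvanishing for central L-values of Maass forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shenhui Liu's theorem that $L(\frac12,f)>0$ for a positive proportion of the Hecke–Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$ with spectral parameter in $[T-M,T+M]$, whenever $T^\eta\le M\le T$. The proof needs no off-diagonal main term, no cancellation in Kloosterman sums, and no symmetric square $L$-function. It also gives the corresponding result for $L'(\frac12,f)$ and odd forms.

## 1. Introduction

Let $f$ run over an orthonormal basis of Hecke–Maass cusp forms for $\mathrm{SL}_2(\mathbb Z)$. Write $\frac14+t_f^2$ for the Laplace eigenvalue, with $t_f>0$. Write $\lambda_f(n)$ for the Hecke eigenvalues and $\epsilon_f=\pm1$ for the parity.

**Theorem 1** (Liu [L]). *Fix $0<\eta<1$. For $T$ large and $T^\eta\le M\le T$,*
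$$\#\{f:\ |t_f-T|\le M,\ L(\tfrac12,f)>0\}\gg_\eta TM .$$

Liu states this for $T^\eta<M<T/\log T$. By Weyl's law the order of magnitude is optimal.

### Previous proofs

Liu treats the mollified first moment by the Kuznetsov formula and Bessel asymptotics. For the second moment he uses Motohashi's formula, estimates of Motohashi and Ivić for its terms, and Luo's mollifier analysis. He removes the harmonic weight $1/L(1,\mathrm{sym}^2f)$ by a zero-density estimate for symmetric square $L$-functions.

Balkanova, Huang and Södergren [BHS] obtain explicit proportions, the best I know of. They get $\frac14-o(1)$ of all forms with $t_f\le T$, and explicit proportions in short intervals. They also use Motohashi's formula, and they remove the weight with a large sieve for symmetric squares.

S.-C. Liu and Qi [LQ] replace Motohashi's formula by Voronoï summation and an analysis of the resulting integrals. Their result retains the harmonic weight.

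### What is new

The contribution here is the proof, which has four short lemmas.

1. **No moment formula for $L(\frac12,f)^2$ is needed.** On even forms the mollified central value is essentially a Dirichlet polynomial of length slightly more than $T$. We bound its mean square over forms of both parities, and then only the diagonal matters. With a suitable test function, one contour shift and the trivial bound for Kloosterman sums dispose of everything else (Lemma 1).
2. **The mollifier acts as a sieve.** Its first moment is then immediate, and its second moment is bounded by one Euler product (Lemma 2). The functional equation is used only to check that it detects nonvanishing (Lemma 3).
3. **The harmonic weight is removed by Chebyshev's inequality.** The only further input is the textbook mean-square bound for Fourier coefficients (Lemma 4).

The price is a poor constant: we do not improve the proportions in [BHS].

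A small change, given in §7, proves the following statement, which Liu [L, §1] anticipated but did not prove.

**Theorem 2.** *In the same range, $\#\{f\text{ odd}:\ |t_f-T|\le M,\ L'(\frac12,f)\ne0\}\gg_\eta TM$.*

### Borrowed ideas

Mollification in families goes back to Selberg and to Iwaniec–Sarnak [IS]. The range in which the Bessel transforms of Lemma 1 are negligible is well known (see [Li]), and we only give a quick derivation. The sieve weights are of Selberg and Barban–Vehov type. Estimating them through a logarithmically smooth cutoff and an Euler product follows Green and Tao [GT, Appendix D].

## 2. Standard facts and parameters

Write $f(x+iy)=\sqrt y\sum_{n\ne0}\rho_f(n)K_{it_f}(2\pi|n|y)e^{2\pi inx}$, and let
$$\alpha_f=|\rho_f(1)|^2/\cosh(\pi t_f)$$
be the harmonic weight. Besides Stirling's formula, Mertens' estimates and $1/\zeta(1+it)\ll\log(2+|t|)$, we use the following facts.

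**(F1) Hecke eigenvalues.** The function $\lambda_f$ is real and multiplicative, and
$$\lambda_f(p)\lambda_f(n)=\lambda_f(np)+1_{p\mid n}\lambda_f(n/p).$$
Uniformly in $f$, we have $\lambda_f(n)\ll n^{1/5}$. This is a weak form of [KiS].

**(F2) Functional equation.** Put $a=(1-\epsilon_f)/2$ and $L_\infty(s,f)=\pi^{-s}\prod_\pm\Gamma(\frac{s+a\pm it_f}2)$. Then $\Lambda(s,f)=L_\infty(s,f)L(s,f)$ is entire and bounded in vertical strips, and $\Lambda(s,f)=\epsilon_f\Lambda(1-s,f)$.

**(F3) Kuznetsov's formula** ([M, Theorems 2.2 and 2.4]; see [Q, §2] for the form with $I_{2it}$). Let $h$ be even, holomorphic and $O((1+|t|)^{-3})$ in $|\operatorname{Im}t|\le1$. For $m,n\ge1$,
$$\sum_f\alpha_fh(t_f)\lambda_f(m)\lambda_f(n)+E(m,n)=1_{m=n}H+\mathcal K^+(m,n),$$
$$\sum_f\epsilon_f\alpha_fh(t_f)\lambda_f(m)\lambda_f(n)+E(m,n)=\mathcal K^-(m,n).$$
Here, with the real numbers $\tau_{it}(n)=\sum_{de=n}(d/e)^{it}$,
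$$H=\frac1{\pi^2}\int_{\mathbb R}t\tanh(\pi t)h(t)\,dt,\qquad E(m,n)=\frac1\pi\int_{\mathbb R}\frac{\tau_{it}(m)\tau_{it}(n)}{|\zeta(1+2it)|^2}h(t)\,dt,$$
$$\mathcal K^\pm(m,n)=\sum_{c\ge1}\frac{S(m,\pm n;c)}cH^\pm\Big(\frac{4\pi\sqrt{mn}}c\Big),\qquad H^+(x)=\frac{2i}\pi\int_{\mathbb R}J_{2it}(x)\frac{t\,h(t)}{\cosh\pi t}\,dt.$$
The transform $H^-$ is defined like $H^+$, with $I_{2it}$ in place of $J_{2it}$.

**(F4) Schläfli's integrals** [W, §§6.2, 6.22]. Put $\psi_+=\sinh$ and $\psi_-=\cosh$. For $x>0$, the integral
$$\frac1{2\pi i}\int_{\infty-\pi i}^{\infty+\pi i}e^{x\psi_\pm(w)-\nu w}\,dw$$
equals $J_\nu(x)$ for the sign $+$ and $I_\nu(x)$ for the sign $-$. The path is polygonal, with corners at $-\pi i$ and $\pi i$.

**(F5) Mean square of Fourier coefficients** [I, Theorem 3.2]. For $X\ge1$, with an absolute implied constant,
$$\alpha_f\sum_{n\le X}\lambda_f(n)^2\ll X+t_f .$$
This comes from Parseval's identity on horocycles and uses no $L$-functions.

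**(F6) Nonnegativity** [KaS]. We have $L(\frac12,f)\ge0$. As in [L], this serves only to turn "$\ne0$" into "$>0$".

From now on $T$ is large and implied constants may depend on $\eta$. Set
$$R=T^{\eta/1000},\qquad\Delta=R^8,\qquad N=TR^4=T\sqrt\Delta,\qquad Q=\frac T{2\pi},\qquad\sigma=\frac1{\log R}.$$
Note that $T^\sigma\asymp1$. We work in a window of width about $\Delta$, and add up such windows at the end.

## 3. Orthogonality

Put $T_0=T-\pi\Delta^2/2$ and take the even entire function
$$h(t)=2e^{-\pi T_0-\pi^2\Delta^2/4}\cosh(\pi t)\left(e^{-(t-T_0)^2/\Delta^2}+e^{-(t+T_0)^2/\Delta^2}\right).$$
The factor $\cosh\pi t$ cancels the denominator in $H^\pm$. Completing the square gives
$$h(t)=e^{-(t-T)^2/\Delta^2}(1+e^{-2\pi t})(1+e^{-4T_0t/\Delta^2}).$$
Therefore
$$e^{-(t-T)^2/\Delta^2}\le h(t)\le4e^{-(t-T)^2/\Delta^2}\quad(t\ge0),\qquad H\asymp T\Delta.\tag{1}$$

Let $\mathbb P$ be the measure that gives $f$ the mass $\alpha_fh(t_f)/H$, and let $\mathbb E$ denote integration against $\mathbb P$.

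**Lemma 1.** *Let $P_f=\sum_{n\le N}a_n\lambda_f(n)$ with $a_n$ real, and put $\|a\|^2=\sum a_n^2$. Then:*

* (a) $\mathbb E[P^2]\le2\|a\|^2$. *In particular, $\mathbb P$ has total mass at most $2$.*
* (b) $\mathbb E[(1\pm\epsilon)P]=a_1+O(T^{-1/4}\|a\|)$.
* (c) $\mathbb P(|t_f-T|>C\Delta)\ll C^{-2}$, *uniformly for $C\ge1$.*

*Proof.* We first show that, for $x,r>0$,
$$H^\pm(x)\ll T\Delta\,e^{-\Delta^2r^2/2}\qquad\text{whenever }x\psi_\pm(r)\le T.\tag{2}$$

Insert (F4) into the definition of $H^\pm$. The double integral converges absolutely, so
$$H^\pm(x)=\frac1{\pi^2}\int_{\infty-\pi i}^{\infty+\pi i}e^{x\psi_\pm(w)}k(w)\,dw,\qquad k(w)=\int_{\mathbb R}\frac{t\,h(t)}{\cosh\pi t}e^{-2itw}\,dt.$$
The last integral is Gaussian:
$$k(w)=2\sqrt\pi\,\Delta\,e^{-\pi T_0-\Delta^2(w^2+\pi^2/4)}\sum_\pm(\pm T_0-i\Delta^2w)e^{\mp2iT_0w}.$$

Write $w=u+i\theta$ with $u\ge0$. If $|\theta|\le\pi/2$, then $2T_0(\pi/2-|\theta|)\ge T\cos\theta$, and hence
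$$k(w)\ll T\Delta(1+u)\,e^{-\Delta^2u^2-T\cos\theta}.\tag{3}$$
Also $|e^{x\psi_\pm(w)}|=e^{x\psi_\pm(u)\cos\theta}$. For $\pi/2\le|\theta|\le\pi$ this is at most $1$, and $k(w)$ decays rapidly as $u\to\infty$. We may therefore move the path to
$$\infty-\tfrac{\pi i}2\ \to\ r-\tfrac{\pi i}2\ \to\ r+\tfrac{\pi i}2\ \to\ \infty+\tfrac{\pi i}2 .$$
Everywhere on this path, $u\ge r$ and $|e^{x\psi_\pm(w)}|\le e^{T\cos\theta}$. So (3) gives (2).

Now let $m,n\le N$. For the term of modulus $c$ in $\mathcal K^\pm$, choose $r=\log(2c)/(4\pi\sqrt\Delta)$.

* By convexity, $\sinh r\le c/(4\pi\sqrt\Delta)$. So (2) applies to $H^+(4\pi\sqrt{mn}/c)$.
* We have $\cosh r\le2c$ and $8\pi\sqrt N\le T$. So (2) applies to $H^-(4\pi\sqrt n/c)$.

The trivial bound $|S(m,\pm n;c)|\le c$ now gives
$$\mathcal K^+(m,n),\ \mathcal K^-(1,n)\ \ll\ T\Delta\sum_{c\ge1}\exp\Big(-\frac{\Delta\log^2(2c)}{32\pi^2}\Big)\ll T^{-10}.\tag{4}$$

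(a) Multiply the first formula of (F3) by $a_ma_n$ and sum. Since $\sum a_ma_nE(m,n)\ge0$, we get $\mathbb E[P^2]\le(1+O(NT^{-10}))\|a\|^2$.

(b) Use both formulas of (F3) with $m=1$. We have $E(1,n)\ll\tau_0(n)\Delta\log^2T$, so
$$\mathbb E[(1\pm\epsilon)\lambda(n)]=1_{n=1}+O(T^{-9/10})\qquad(n\le N).$$
Now use $\sum|a_n|\le N^{1/2}\|a\|$.

(c) Define $h_2$ like $h$, with $2\Delta$ in place of $\Delta$. The proof of (a) applies to $h_2$ and gives $\sum_f\alpha_fh_2(t_f)\ll T\Delta$. By (1), $h(t_f)\le4e^{-3C^2/4}h_2(t_f)$ when $|t_f-T|>C\Delta$. ∎

## 4. A mollifier that sifts

Fix a smooth even function $\phi\ge0$, supported in $[-1,1]$, with $\int\phi=1$. Put
$$G(s)=\int\phi(y)R^{sy}\,dy,\qquad V(x)=\int_{R^y>x}\phi(y)\,dy .$$
Then $0\le V\le1$, with $V(x)=1$ for $x\le1/R$ and $V(x)=0$ for $x\ge R$. The function $G$ is even and entire. Integration by parts and Mellin inversion give, for all $j\ge0$ and $\beta>0$,
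$$G(s)\ll_jR^{|\operatorname{Re}s|}(1+|s|\log R)^{-j},\qquad V(x)=\frac1{2\pi i}\int_{(\beta)}x^{-s}G(s)\frac{ds}s.\tag{5}$$

For every $f$, even or odd, define $Z_f=A_fB_f$, where
$$A_f=\sum_n\frac{\lambda_f(n)}{\sqrt n}V\Big(\frac nQ\Big),\qquad B_f=\sum_d\mu(d)V\Big(\frac dR\Big)\prod_{p\mid d}\Big(\frac{\lambda_f(p)}{\sqrt p}-\frac1p\Big).$$
The reason for this choice is that, formally, multiplying $\sum_n\lambda_f(n)n^{-1/2}$ by $\lambda_f(p)p^{-1/2}-p^{-1}$ leaves exactly the terms with $p\mid n$.

**Lemma 2.** *We have $Z_f=\sum_{n\le N}b(n)\lambda_f(n)/\sqrt n$, where the $b(n)$ are real, independent of $f$, and satisfy*
$$b(1)=1,\qquad\sum_n\frac{b(n)^2}n\ll1 .$$

*Proof.* On functions $v:\mathbb N\to\mathbb C$ define the commuting operators
$$(D_pv)(n)=1_{p\mid n}\,v(n/p)+\frac{v(np)-v(n)}p,$$
and put $D_d=\prod_{p\mid d}D_p$ for squarefree $d$. If $v$ has finite support, (F1) gives
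$$\Big(\frac{\lambda_f(p)}{\sqrt p}-\frac1p\Big)\sum_n\frac{\lambda_f(n)}{\sqrt n}v(n)=\sum_n\frac{\lambda_f(n)}{\sqrt n}(D_pv)(n).$$
So $Z_f$ has the stated shape, with
$$b=\sum_d\mu(d)V(d/R)\,D_dv,\qquad v(n)=V(n/Q).$$
Only $d\le R^2$ occur, so $b$ is supported on $n\le QR^3\le N$.

For $v_s(n)=n^{-s}$, induction on the number of prime factors of $d$ gives
$$(D_dv_s)(n)=n^{-s}\prod_{p\mid d}\Big(1_{p\mid n}\,p^s+\frac{p^{-s}-1}p\Big).\tag{6}$$
The number $(D_dv)(1)$ involves only values $v(n)$ with $n\le d\le R^2$, and there $v=v_0$. By (6) it equals $1_{d=1}$. Hence $b(1)=V(1/R)=1$.

For the mean square, apply (5) to both cutoffs:
$$b(n)=\frac1{(2\pi i)^2}\int_{(\sigma)}\int_{(\sigma)}b_{s,z}(n)\,Q^sR^zG(s)G(z)\frac{ds}s\frac{dz}z,\qquad b_{s,z}=\sum_d\frac{\mu(d)}{d^z}D_dv_s.\tag{7}$$
By (6), for fixed $n$ the last sum converges absolutely, uniformly on these lines, and
$$b_{s,z}(n)=n^{-s}\prod_{p\nmid n}(1+x_p)\prod_{p\mid n}(y_p+x_p),\qquad x_p=\frac{1-p^{-s}}{p^{1+z}},\quad y_p=1-p^{s-z}.$$
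Consequently
$$\sum_n\frac{|b_{s,z}(n)|^2}n=\prod_p\Big(|1+x_p|^2+\frac{|y_p+x_p|^2}{p^{1+2\sigma}-1}\Big).$$

Put $Y=|s|+|z|$. Both $|1-p^{-s}|$ and $|y_p|$ are at most $\min(2,Y\log p)\ll1-p^{-Y}$. So, for an absolute constant $\kappa\ge1$, the Euler factor at $p$ is at most
$$1+\kappa\,\frac{1-p^{-Y}}{p^{1+\sigma}}\le\Big(\frac{1-p^{-1-\sigma-Y}}{1-p^{-1-\sigma}}\Big)^\kappa .$$
Since $1/x<\zeta(1+x)<1+1/x$ for $x>0$, it follows that
$$\sum_n\frac{|b_{s,z}(n)|^2}n\le\Big(\frac{\zeta(1+\sigma)}{\zeta(1+\sigma+Y)}\Big)^\kappa\le\Big(\frac{4Y}\sigma\Big)^\kappa .$$

In (7), write $s=\sigma(1+i\xi)$ and $z=\sigma(1+i\xi')$, and note that $|Q^sR^z|\ll1$. Minkowski's inequality and (5), with a fixed $j>\kappa+1$, give
$$\Big(\sum_n\frac{b(n)^2}n\Big)^{1/2}\ll\iint_{\mathbb R^2}\frac{(2+|\xi|+|\xi'|)^{\kappa/2}}{(1+|\xi|)^j(1+|\xi'|)^j}\,d\xi\,d\xi'\ll1.\qquad∎$$

**Lemma 3.** *If $f$ is even, $|t_f-T|\le T^{1/100}$ and $L(\frac12,f)=0$, then $Z_f\ll T^{-1/6}$.*

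*Proof.* Put $\gamma(s)=L_\infty(\frac12+s,f)/L_\infty(\frac12,f)$. By (F2) and the hypothesis, the function
$$\gamma(s)L(\tfrac12+s,f)G(s)/s$$
is odd and entire. It decays rapidly in vertical strips. Its integral therefore vanishes over $\operatorname{Re}s=0$, and so also over $\operatorname{Re}s=\frac34$. Together with (5), this gives
$$A_f=\frac1{2\pi i}\int_{(3/4)}L(\tfrac12+s,f)\,\big(Q^s-\gamma(s)\big)\,G(s)\frac{ds}s .$$
On this line $L(\frac12+s,f)\ll1$, by (F1).

For $|s|\le T^{1/100}$, Stirling's formula gives
$$\gamma(s)=\Big(\frac{t_f}{2\pi}\Big)^s\big(1+O(|s|^2/T)\big)=Q^s\big(1+O(T^{-49/50})\big).$$
On the rest of the line it gives $\gamma(s)\ll(T|s|)^2$, so that part contributes $O(T^{-1})$ by (5). Thus
$$A_f\ll(QR)^{3/4}T^{-49/50}+T^{-1}\ll T^{-1/5}.$$
By (F1), each product over $p\mid d$ in $B_f$ is $O(1)$. Hence $B_f\ll R^2\le T^{1/500}$, and the lemma follows. ∎

## 5. The harmonic weight is usually bounded

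**Lemma 4.** *Let $C\ge1$. Outside a set of $\mathbb P$-measure $O(C^{-2}+T^{-1/2})$, every $f$ with $t_f\le2T$ satisfies $\alpha_f\ll e^C$. The implied constants do not depend on $C$.*

*Proof.* Let $t_f\le2T$. Summing (F5) over dyadic ranges gives
$$\alpha_f\sum_{n>T}\frac{\lambda_f(n)^2}{n^{1+\sigma}}\ll\sum_{j\ge0}2^{-j\sigma}\ll\log R.\tag{8}$$
So it suffices to show that the sum over $n$ is usually $\gg e^{-C}\log R$.

Consider the intervals
$$\mathcal I_0=(1,\sqrt T],\qquad\mathcal I_1=(\sqrt T,R\sqrt T],\qquad\mathcal I_2=(R\sqrt T,R^2\sqrt T].$$
Since $\lambda_f(p)^2=1+\lambda_f(p^2)$, we have
$$U_i:=\sum_{p\in\mathcal I_i}\frac{\lambda_f(p)^2}{p^{1+\sigma}}=m_i+X_i,\qquad m_i=\sum_{p\in\mathcal I_i}\frac1{p^{1+\sigma}},\quad X_i=\sum_{p\in\mathcal I_i}\frac{\lambda_f(p^2)}{p^{1+\sigma}}.$$
Mertens' estimates give $m_1,m_2\gg1$ and
$$m_0\ge\sum_{p\le R}\frac{1-\sigma\log p}p=\log\log R+O(1).$$

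All these primes satisfy $p^2\le N$. So Lemma 1(a) gives $\mathbb E[X_0^2]\ll1$ and $\mathbb E[X_1^2+X_2^2]\ll T^{-1/2}$. By Chebyshev's inequality, outside a set of measure $O(C^{-2}+T^{-1/2})$,
$$U_0\ge m_0-C,\qquad U_1\ge m_1/2,\qquad U_2\ge m_2/2 .$$

For such $f$, keep in (8) only the integers $n=\ell p_1p_2$, where $p_1\in\mathcal I_1$ and $p_2\in\mathcal I_2$ are primes and $\ell$ is squarefree with all prime factors in $\mathcal I_0$. These integers are distinct and exceed $T$. Hence
$$\sum_{n>T}\frac{\lambda_f(n)^2}{n^{1+\sigma}}\ \ge\ U_1U_2\prod_{p\in\mathcal I_0}\Big(1+\frac{\lambda_f(p)^2}{p^{1+\sigma}}\Big)\ \gg\ e^{U_0}\ \gg\ e^{-C}\log R .$$
The middle step uses $\log(1+x)\ge x-x^2$ for $x\ge0$, and the bound $\sum_p\lambda_f(p)^4p^{-2}\ll1$ from (F1). ∎

## 6. Proof of Theorem 1

Lemmas 1 and 2 give
$$\mathbb E[(1+\epsilon)Z]=1+o(1),\qquad\mathbb E[Z^2]\ll1 .$$
Let $\mathcal G$ be the set of even $f$ with $|Z_f|\ge\frac18$. The total mass is at most $2$, so the forms outside $\mathcal G$ contribute at most $\frac12$ to the first expectation. By Cauchy–Schwarz,
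$$\tfrac12-o(1)\le2\,\mathbb P(\mathcal G)^{1/2}\,\mathbb E[Z^2]^{1/2}.$$
Thus $\mathbb P(\mathcal G)\ge c_0$ for some $c_0=c_0(\eta)>0$.

Fix $C=C(\eta)$ so large that, for large $T$, the exceptional sets of Lemma 1(c) and Lemma 4 have total measure at most $c_0/2$. Remove them from $\mathcal G$. What remains has measure at least $c_0/2$.

Each remaining form has $|t_f-T|\le C\Delta$ and $\alpha_f\ll1$. By (1) its mass is $O(1/(T\Delta))$, so there are $\gg T\Delta$ remaining forms. Since $C\Delta\le T^{1/100}$ and $|Z_f|\ge\frac18$, Lemma 3 shows that each has $L(\frac12,f)\ne0$. With (F6), we obtain
$$\#\{f:\ |t_f-T|\le C\Delta,\ L(\tfrac12,f)>0\}\gg T\Delta.\tag{9}$$

Finally let $T^\eta\le M\le T$, so that $\Delta=o(M)$. Apply (9) with $T$ replaced by each of $\gg M/\Delta$ points of $[T,T+M/2]$ spaced $5C\Delta$ apart. The corresponding windows have radius at most $2C\Delta$, so they are disjoint and lie in $[T-M,T+M]$. Each contains $\gg T\Delta$ forms with $L(\frac12,f)>0$. This proves Theorem 1. ∎

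## 7. Proof of Theorem 2

Keep $B_f$. In $A_f$, replace $V(n/Q)$ by
$$v(n)=\frac1{\log Q}\int\phi(y)\log^+\!\Big(\frac{QR^y}n\Big)dy=\frac1{2\pi i}\int_{(\beta)}\Big(\frac Qn\Big)^s\frac{G(s)}{s\log Q}\,\frac{ds}s .$$
This vanishes for $n\ge QR$. Because $\phi$ is even, it equals $1-\log n/\log Q$ for $n\le Q/R$.

The extra factor $1/(s\log Q)$ is bounded on $\operatorname{Re}s=\sigma$. So the proof of Lemma 2 still gives $\sum b(n)^2/n\ll1$. Formula (6) and its $s$-derivative, at $n=1$ and $s=0$, give
$$b(1)=1+\sum_pV\Big(\frac pR\Big)\frac{\log p}{p\log Q}\ \ge\ 1 .$$

If $f$ is odd and $L'(\frac12,f)=0$, then $\gamma(s)L(\frac12+s,f)G(s)/s^2$ is odd and entire. The estimates for $\gamma(s)$ in Lemma 3 hold for both parities, so that proof again gives $Z_f\ll T^{-1/6}$ when $|t_f-T|\le T^{1/100}$.

Now repeat §6 with $1-\epsilon$ in place of $1+\epsilon$ and odd forms in place of even forms, omitting (F6). ∎

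## References

[BHS] O. Balkanova, B. Huang, A. Södergren, *Non-vanishing of Maass form L-functions at the central point*, Proc. Amer. Math. Soc. 149 (2021), 509–523; arXiv:1810.07991.

[GT] B. Green, T. Tao, *Linear equations in primes*, Ann. of Math. 171 (2010), 1753–1850.

[I] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., Amer. Math. Soc., 2002.

[IS] H. Iwaniec, P. Sarnak, *The non-vanishing of central values of automorphic L-functions and Landau–Siegel zeros*, Israel J. Math. 120 (2000), 155–177.

[KaS] S. Katok, P. Sarnak, *Heegner points, cycles and Maass forms*, Israel J. Math. 84 (1993), 193–227.

[KiS] H. Kim, P. Sarnak, *Refined estimates towards the Ramanujan and Selberg conjectures*, Appendix 2 to H. Kim, J. Amer. Math. Soc. 16 (2003), 139–183.

[L] Shenhui Liu, *Nonvanishing of central L-values of Maass forms*, arXiv:1702.07084.

[Li] X. Li, *Bounds for GL(3)×GL(2) L-functions and GL(3) L-functions*, Ann. of Math. 173 (2011), 301–336.

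[LQ] S.-C. Liu, Z. Qi, *Moments of central L-values for Maass forms over imaginary quadratic fields*, arXiv:2201.02900.

[M] Y. Motohashi, *Spectral Theory of the Riemann Zeta-Function*, Cambridge Univ. Press, 1997.

[Q] Z. Qi, *On the effective non-vanishing of Hecke–Maass L-functions at special points*, arXiv:2507.14566.

[W] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge Univ. Press, 1944.
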